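\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\defeq}{\triangleq}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\allowdisplaybreaks

\begin{document}

\title{The Capacity per Unit Cost of Discrete Channels\\ with Synchronization Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a common clock, the capacity per unit cost of a discrete memoryless channel with a free input symbol is given by a formula of Verd\'u. Without a common clock, symbols are duplicated and deleted. For that case, Huang, Niesen, and Gupta gave upper and lower bounds that differ by a factor two.

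This paper closes the gap. For every finite-alphabet channel and every duplication/deletion law of finite variance, we give an exact multi-letter formula for the capacity per unit cost, with a rate of convergence. Apart from degenerate cases, neither of the earlier bounds is ever attained, yet neither constant can be improved: for each fixed duplication/deletion law, the ratio of the capacity per unit cost to the earlier upper bound takes precisely the values in $(1/2,1)$. We also find the two leading terms at low noise, and show that a small deletion probability $d$ causes a loss of exact order $\sqrt d$ for binary inputs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A transmitter that is short of energy should stay silent most of the time and encode its message in the positions of a few pulses. This strategy depends on the receiver's clock, because timing errors accumulate during every silence.

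Huang, Niesen, and Gupta~\cite{hng} studied this effect in a model where each input symbol is repeated a random number of times, with mean $\mu$, before it enters a memoryless channel. For Gaussian noise they showed that the capacity per unit energy is simply multiplied by $\mu$. Their scheme makes each pulse so long and weak that the timing errors do not matter. A discrete memoryless channel (DMC) $W$ with a finite input alphabet has no arbitrarily weak symbols. For such channels they proved~\cite[Theorem~3]{hng} that the capacity per unit cost $\hat C$ satisfies
\begin{equation}
\label{eq:hng}
\frac{\mu}{2}\,\hat C(W)\le \hat C\le \mu\,\hat C(W),
\end{equation}
where $\hat C(W)$ is the value under perfect synchronization.

The factor two has a simple origin. Among $N$ time slots, a jittering clock resolves about $\sqrt N$ pulse positions, whereas noise can imitate a pulse in any of the $N$ slots. The bounds~\eqref{eq:hng} leave open whether a better code can avoid this loss. We show that a code can always avoid part of it and never all of it.

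\subsection{Related Work}

Verd\'u~\cite{verdu} found the capacity per unit cost of memoryless channels. Chandar, Tchamkerten, and Tse~\cite{ctt} treated codewords with an unknown starting time but no jitter. The Gaussian result of~\cite{hng} was extended, up to a constant factor, to diamond networks in~\cite{kng}. To our knowledge, \eqref{eq:hng} has remained the best result for general DMCs.

Dobrushin~\cite{dobrushin} proved a multi-letter formula for the ordinary capacity of channels with synchronization errors; see the survey~\cite{cr}. Revealing the boundaries of blocks of length $n$ changes the rate by only $O(\ln n/n)$ per symbol, which leads to finite-block bounds~\cite{fd}. That estimate gives no converse per unit cost, since a codeword may contain arbitrarily many blocks of little or no cost. Recent work gives close bounds for the binary deletion channel~\cite{papa} and exact capacities of some sticky channels~\cite{kovacevic,bpcr}, in settings without a free symbol. The ordinary capacity of the binary deletion channel falls by order $d\ln(1/d)$ for small $d$~\cite{km,kms}.

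Several of our tools come from earlier work. Detecting a burst with a sliding window is as in~\cite{ctt,hng}, and revealing block boundaries is as in~\cite{dobrushin,fd}. Intersections of independent copies of a hidden set are used for detection problems in~\cite{achz,bp}. Comparing the truth with a sample from the posterior is standard in statistical physics~\cite{nishimori}, and the deletion channel is viewed as a planted polymer in~\cite{jp}. A variational test on a coarse grid, similar to the one in Section~\ref{sec:deletion}, appears in~\cite{sun}.

\subsection{Summary of Results}

We first characterize $\hat C$. An input block is worth its mutual information plus \emph{one half} of the divergence of its output from pure noise. The second term is the information that can be carried by the position of the block. The main step is a converse that is uniform in the block length, however long the silences are.

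We then show that both inequalities in~\eqref{eq:hng} are strict and that both constants are optimal. The lower bound is approached by clean channels and the upper bound by very noisy ones. Finally, we determine the order of the loss when deletions are rare. It is attained by pulses placed on a random Cantor set.

The characterization is not single-letter, and the convergence rate that we prove is too slow for practical computation. We do not treat infinite alphabets, and we do not determine the constant in the $\sqrt d$ law.

\subsection{Organization}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} states the results. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the formula for $\hat C$. Section~\ref{sec:strict} proves the strict bounds, Section~\ref{sec:bsc} the optimality of the constants, and Section~\ref{sec:deletion} the $\sqrt d$ law. The appendix collects estimates for random walks.

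\section{Channel Model and Problem Statement}
\label{sec:model}

We use the model of~\cite{hng} and measure information in nats. The alphabets $\mc X$ and $\mc Y$ are finite. The \emph{states} $s_1,s_2,\dots$ are i.i.d.\ nonnegative integers, independent of the input, with mean $\mu$ and finite variance $\sigma^2$. Put
\[
S_t\defeq s_1+\dots+s_t,\qquad H_t\defeq H(S_t),\qquad \alpha\defeq\Pp(s_1>0).
\]
Given an input $X\in\mc X^T$, the duplication/deletion channel (DDC) replaces $X_t$ by $s_t$ copies of itself. The resulting string $\tilde X$, of length $L=S_T$, passes through the DMC $W$. The receiver sees the output string $Y$, and hence also $L$. The \emph{deletion channel} is the case $\Pp(s_1=0)=d=1-\Pp(s_1=1)$.

Sending $x\in\mc X$ costs $c(x)\ge0$, costs add, and there is a symbol $0$ with $c(0)=0$. A $(T,M,P,\eps)$ code has $M$ codewords of length $T$, each of cost at most $P$, and average error probability at most $\eps$.

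\begin{definition}
The \emph{capacity per unit cost} $\hat C$ is the supremum of the numbers $\hat R$ for which, given any $\eps>0$, there are $(T,M,P,\eps)$ codes with $\ln M\ge\hat RP$ for all large $M$. The length $T$ is unrestricted.
\end{definition}

Write $W_x\defeq W(\cdot|x)$ and $D_x\defeq D(W_x\|W_0)$. Verd\'u's formula~\cite{verdu} is
\[
\hat C(W)=\max_{x\ne0}D_x/c(x).
\]
If $\hat C(W)$ is $0$ or $\infty$, then \eqref{eq:hng} determines $\hat C$. If $\sigma=0$, the channel is memoryless and $\hat C=\mu\hat C(W)$. We therefore assume throughout that
\[
0<\hat C(W)<\infty\qquad\text{and}\qquad 0<\sigma^2<\infty.
\]
Among symbols with the same row $W_x$ we keep only a cheapest one, and we discard outputs that never occur. The rows are then distinct, $W_0$ is positive everywhere, and $c_{\min}\defeq\min_{x\neq0}c(x)>0$. Let $D_{\max}\defeq\max_xD_x$.

For a string $y$, let $W_x(y)\defeq\prod_\ell W_x(y_\ell)$. For an input string $u$, let $P_u$ be the law of the output. Given a random input $X\in\mc X^T$ with output law $P_Y$, let $\bar c$ be its expected cost and $\bar k\le\bar c/c_{\min}$ its expected number of nonzero symbols. Define
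\begin{align*}
I&\defeq I(X;Y), & A&\defeq \E D(P_X\|P_{0^T}), & B&\defeq D(P_Y\|P_{0^T}),\\
\Delta&\defeq I(s;Y|X,L), & \bar D&\defeq\mu\,\E\textstyle\sum_tD_{X_t}.
\end{align*}
Here $P_X$ is $P_u$ evaluated at $u=X$. The quantity $\Delta=I(\tilde X;Y|X,L)$ measures what the output reveals about the jitter. Since $L$ is independent of $X$, expanding the likelihood ratios gives
\begin{equation}
\label{eq:identity}
I+B=A=\bar D-\Delta,\qquad \bar D\le\mu\hat C(W)\bar c .
\end{equation}

We use two standard facts repeatedly. First, if $I\le\lambda\bar c+\text{const}$ for all $T$ and all input laws, then $\hat C\le\lambda$ by Fano's inequality. Second, by the variational formula for divergence,
\begin{equation}
\label{eq:dv}
B\ge\E\ln G(Y)\quad\text{if $G\ge0$ has mean at most one under $P_{0^T}$.}
\end{equation}

The letters $K$ and $\eta$ denote positive constants that may change from line to line and depend only on $W$, $c$, and the state law. Constants $K_0$ depend only on the state law.

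\section{Main Results}
\label{sec:main}

For $n\ge1$ define
\[
\lambda_n\defeq\sup\frac{I+\frac12B-\frac32H_n}{\bar c},
\]
where the supremum is over all laws on $\mc X^n$ with $\bar c>0$.

\begin{theorem}
\label{thm:formula}
We have $\lambda_n\le\hat C$ for all $n$, and
\[
\hat C\le\lambda_n+\frac{K}{\ln\ln n}
\]
for all large $n$. In particular, $\hat C=\lim_n\lambda_n$. Every rate per unit cost below $\hat C$ is achievable with block length $T=O(\ln M)$, and
\begin{equation}
\label{eq:simple}
\hat C=\sup_n\ \sup_{\text{laws on }\mc X^n}\frac{I-H_n}{\bar c}.
\end{equation}
\end{theorem}

The codes of~\cite{hng} have length of order $M^2$. Theorem~\ref{thm:formula} shows that such long codes are not needed. Its proof is in Sections~\ref{sec:lower} and~\ref{sec:upper}. The next result, proved in Section~\ref{sec:strict}, improves both sides of~\eqref{eq:hng} for every channel.

\begin{theorem}
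\label{thm:strict}
We have
\[
\frac\mu2\hat C(W)<\hat C<\mu\hat C(W).
\]
Moreover,
\begin{equation}
\label{eq:additive}
\hat C\le\frac\mu2\hat C(W)+\frac{\alpha\ln\bigl(|\mc X|(1+D_{\max})\bigr)+K_0}{2c_{\min}}.
\end{equation}
\end{theorem}

For a fixed input alphabet and cost function, \eqref{eq:additive} says that the lower bound in~\eqref{eq:hng} is correct up to a term logarithmic in $\hat C(W)$. The coefficient of this logarithm is sharp.

\begin{theorem}
\label{thm:bsc}
Fix the state law. Let $W$ be the binary symmetric channel with crossover probability $p\in(0,1/2)$, and let $c(x)=x$. Then
\[
\hat C=\frac\mu2\ln\frac1p+\frac\alpha2\ln\ln\frac1p+O(1)\qquad\text{as }p\to0,
\]
and $\hat C/(\mu\hat C(W))\to1$ as $p\to1/2$.
\end{theorem}

\begin{corollary}
\label{cor:range}
For each fixed state law, the set of values of $\hat C/(\mu\hat C(W))$ over all channels and cost functions is exactly the open interval $(1/2,1)$.
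\end{corollary}

Both statements are proved in Section~\ref{sec:bsc}. We turn next to accurate clocks. Call $x\ne0$ \emph{optimal} if $D_x=\hat C(W)c(x)$.

\begin{theorem}
\label{thm:deletion}
Fix $W$ and $c$, and let the DDC be the deletion channel with $d\to0$. If $W_0$ is not a convex combination of the rows of optimal symbols, then
\[
\hat C=\hat C(W)-\Theta(\sqrt d).
\]
This condition always holds for binary inputs. If it fails, then $\hat C=\hat C(W)-O(d\ln(1/d))$.
\end{theorem}

By comparison, \eqref{eq:hng} places the loss only between order $d$ and order one. The proof is in Section~\ref{sec:deletion}. We end with a contrast to the Gaussian channel, where the state law matters only through $\mu$~\cite{hng}.

\begin{example}
Let $s_1$ be either uniform on $\{0,2\}$ or Poisson with mean one. Both laws have $\mu=\sigma^2=1$, but $\alpha$ is $1/2$ for the first and $1-1/e$ for the second. By Theorem~\ref{thm:bsc}, the difference between the two values of $\hat C$ is unbounded as $p\to0$. Hence $\mu$, $\sigma^2$, $W$, and $c$ do not determine $\hat C$.
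\end{example}

\section{Proof of Lower Bound in Theorem~\ref{thm:formula}}
\label{sec:lower}

Fix a law on $\mc X^n$, with its quantities $I$, $B$, $\bar c$, and $P_Y$. We show that
\begin{equation}
\label{eq:ach}
\hat C\ge\frac{I-H_n+\frac12(B-H_n)^+}{\bar c}.
\end{equation}
The code sends a sequence of bursts. Information is carried by their contents and by the silences between them.

\emph{Encoding:} Fix a large integer $j$ and let $N_0\defeq\lceil e^{j(B-H_n)^+}\rceil$. Let $N$ take the value $t\in\{N_0,\dots,2N_0\}$ with probability proportional to $1/t$. Let $X^{(1)},\dots,X^{(j)}$ be independent blocks with the given law. The label $V\defeq(N,X^{(1)},\dots,X^{(j)})$ specifies the word $0^NX^{(1)}\cdots X^{(j)}$. Let $Y_V$ be the output of this word, with conditional law $p(y|v)$ and marginal law $p(y)$.

For each message, draw $m$ independent labels, concatenate their words, and pad with zeros to length $m(2N_0+jn)$.

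\emph{Decoding:} For a string $y$, define
\begin{gather*}
\Phi(y)\defeq\sum_{y=y^{(0)}y^{(1)}\cdots y^{(j)}}\ \prod_{i=1}^j\frac{P_Y(y^{(i)})}{W_0(y^{(i)})},\qquad
h(y)\defeq\frac1{2j}\min\Bigl\{1,\frac{1+\Phi(y)}{N_0}\Bigr\},\\
\pi(y)\defeq h(y)\prod_{y'\prec y}(1-h(y')).
\end{gather*}
The sum is over all ways of cutting $y$ into $j+1$ possibly empty pieces, and $\prec$ denotes a proper prefix. Thus $\pi$ is the stopping probability of a reader who stops after $y$ with conditional probability $h(y)$. In particular, $\pi$ sums to at most one over the prefixes of any string.

The decoder gives the message with labels $v_1,\dots,v_m$ the score
\[
\sum\prod_{i=1}^m\pi(y^{(i)})\frac{p(y^{(i)}|v_i)}{p(y^{(i)})}.
\]
This sum is over all $y^{(1)},\dots,y^{(m)}$ with $p(y^{(i)})>0$ whose concatenation is a prefix of the received string. A message with the highest score is declared.

\emph{Error Analysis:} Given the received string, the score of a wrong message has mean at most one. The score of the true message is at least the term of the true parsing. By the law of large numbers, that term is $e^{m(\rho+o(1))}$ in probability, where
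\[
\rho\defeq I(V;Y_V)+\E\ln\pi(Y_V).
\]
By Markov's inequality and the union bound, the error probability vanishes if $M\le e^{m(\rho-\eps)}$. Codewords of cost above $mj(\bar c+\eps)$ are replaced by zeros at the encoder, which adds $o(1)$ to the error probability. So every rate per unit cost below $\rho/(j\bar c)$ is achievable with $T=O(\ln M)$.

It remains to estimate $\rho$ as $j\to\infty$. Revealing the output lengths of the $j$ blocks adds at most $jH_n$ to the mutual information. Hence, by Lemma~\ref{lem:walk}(c) in the appendix,
\[
I(V;Y_V)\ge I(N;S_N)+j(I-H_n)\ge\tfrac12\ln N_0+j(I-H_n)-K_0 .
\]
Since $h\le1/2$,
\[
-\E\ln\pi(Y_V)\le\ln(2j)+\E\bigl(\ln N_0-\ln(1+\Phi(Y_V))\bigr)^++2\,\E\sum_{y'\prec Y_V}h(y').
\]
The true parsing shows that $\ln\Phi(Y_V)$ is at least a sum of $j$ i.i.d.\ terms of mean $B-H_n$. The second term on the right is therefore $o(j)$, by the law of large numbers in $L^1$.

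Under pure noise $\Phi$ has mean at most one. So the prefixes shorter than $S_N$ contribute at most $\E S_N/(jN_0)\le2\mu$ to the last expectation. The other prefixes number $jn\mu$ on average and contribute at most $n\mu/2$. Thus $-\E\ln\pi(Y_V)=o(j)$, which proves~\eqref{eq:ach}.

The bound~\eqref{eq:ach} gives $\hat C\ge\lambda_n$ and the inequality ``$\ge$'' in~\eqref{eq:simple}. For ``$\le$'', take a uniformly chosen codeword of one of these codes as the input. Then $I\ge(1-o(1))\ln M$ by Fano's inequality, and $H_T=O(\ln\ln M)$. The right side of~\eqref{eq:simple} is thus at least $\sup_n\lambda_n$, which equals $\hat C$ by the next section.\hfill\IEEEQED

\section{Proof of Upper Bound in Theorem~\ref{thm:formula}}
\label{sec:upper}

Fix $T$ and a law on $\mc X^T$. The converse starts from
\[
I=A-B\le A-\tfrac12B.
\]
A silence of length $g$ between two detectable pieces of the codeword lowers $A$ by $\frac12\ln g$ and lowers $B$ by at most about $\ln g$. The two effects cancel in $A-\frac12B$. We make ``detectable'' precise with a second sample of the states.

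\subsection{Marked Symbols}

Given $(X,Y)$, draw $s'$ from the posterior law of $s$, independently of $s$. Then $(X,s',Y)$ has the same law as $(X,s,Y)$. Let $\tilde X'$ be the DDC output under $s'$. Let $F$ and $F'$ be the sets of positions at which $\tilde X$ and $\tilde X'$ are nonzero. Call an input position $t$ \emph{marked} if, under $s$, some copy of $X_t$ lands in $F\cap F'$.

Let $\mc U=\mc U(X)$ be any family of disjoint intervals of input positions such that each interval contains a nonzero symbol and their union contains all of them. For $U\in\mc U$, let $Y_U$ be the part of $Y$ produced by $X_U$ under $s$, and put
\[
L_U\defeq|Y_U|,\qquad Z_U\defeq P_{X_U}(Y_U)/P_{0^{|U|}}(Y_U).
\]
Let $\mc J\subseteq\mc U$ consist of the intervals that contain a marked position, and let $r\defeq|\mc J|$. Removing the strings $Y_U$, $U\in\mc J$, from $Y$ leaves $r+1$ possibly empty strings. Denote their lengths by $g_0-1,\dots,g_r-1$. For $\eps\in(0,1]$ put
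\[
\Gamma\defeq\sum_{i=0}^r\ln g_i-\max_i\ln g_i,\qquad
\Theta\defeq\eps\bar k+\ln\frac2\eps+\E\sum_{U\in\mc J}\ln\frac{2|U|}{\eps}.
\]
Since $\ln(2+L_U)\le\ln(|U|/\eps)+\eps(2+L_U)/|U|$ and $\E|\mc U|\le\bar k$,
\begin{equation}
\label{eq:theta}
1+\E r+\E\sum_{U\in\mc J}\ln(2+L_U)\le K_0\Theta.
\end{equation}

\begin{lemma}
\label{lem:main}
For all $\eps,\delta\in(0,1]$ and every probability law $Q$ on finite output strings,
\begin{align}
A&\le\E\sum_{U\in\mc J}\ln Z_U-\tfrac12\E\Gamma+K_0\Theta,\label{eq:A}\\
B&\ge\E\sum_{U\in\mc J}\ln\frac{Q(Y_U)}{W_0(Y_U)}-(1+\delta)\E\Gamma-\E r\ln\frac1\delta-K_0\Theta.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
For~\eqref{eq:A} we may fix the input, with $k$ nonzero symbols. We first claim that, for fixed integers $0=\ell_0<\ell_1<\dots<\ell_{q+1}$,
\begin{equation}
\label{eq:hit}
\E\bigl[e^{-\eps|F|}\,1\{\ell_1,\dots,\ell_q\in F,\ L+1=\ell_{q+1}\}\bigr]
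\le\prod_{i=0}^q\frac{K_0}{\eps^2\sqrt{\ell_{i+1}-\ell_i}}.
\end{equation}
Condition on the states of the nonzero symbols, which determine $|F|$. Sum over the possible ranks $j_i$ of $\ell_i$ in $F$. Put $j_0=0$, $j_{q+1}=|F|+1$, and $b_i=j_{i+1}-j_i$. The ranks determine which input symbols produce the $\ell_i$. The input zeros between the $i$th and the $(i+1)$st of these symbols must produce exactly $\ell_{i+1}-\ell_i-b_i$ outputs, and likewise at the two ends. These sets of zeros are disjoint. By Lemma~\ref{lem:walk}(a), the probability is at most
\[
\prod_i\frac{K_0}{\sqrt{1+\ell_{i+1}-\ell_i-b_i}}\le\prod_i\frac{K_0\sqrt{b_i}}{\sqrt{\ell_{i+1}-\ell_i}},
\]
where only $b_i\le\ell_{i+1}-\ell_i$ can occur. Now $e^{-\eps|F|}=e^\eps\prod_ie^{-\eps b_i}$ and $\sum_{b\ge1}be^{-\eps b}\le\eps^{-2}$. This proves~\eqref{eq:hit}.

With the constant of~\eqref{eq:hit}, define
\[
\Psi\defeq\prod_{U\in\mc J}L_U\prod_{i=0}^r\frac{K_0}{\eps^2\sqrt{g_i}},\qquad
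G\defeq\frac{P_X(Y)\,e^{-\eps|F'|}}{W_0(Y)\,\Psi\prod_{U\in\mc J}Z_U}.
\]
We show that $\E[G\,1\{\mc J=\mc J_0\}]\le1$ for each fixed $\mc J_0\subseteq\mc U$.

Let $\mc F$ be generated by the states outside the intervals of $\mc J_0$ and by the lengths $L_U$, $U\in\mc J_0$. We may restrict to the event that these lengths are positive. Let $\mc A$ be the set of state sequences $s'$ of total length $L$ for which $F'$ meets the output interval of every $U\in\mc J_0$ and contains no point of $F$ outside these intervals. The set $\mc A$ and the value $\Psi_0$ of $\Psi$ for $\mc J_0$ are $\mc F$-measurable. Moreover, $\mc J=\mc J_0$ implies $s'\in\mc A$. By Bayes' rule,
\[
\E[G\,1\{\mc J=\mc J_0\}\mid\mc F]\le\frac1{\Psi_0}\sum_{s'\in\mc A}\Pp(s')e^{-\eps|F'|}\,
\E\biggl[\frac{\prod_\ell W(Y_\ell|\tilde X'_\ell)}{W_0(Y)\prod_{U\in\mc J_0}Z_U}\biggm|\mc F\biggr],
\]
where $\Pp(s')$ is the prior probability and $s'$ is held fixed in the inner expectation.

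That expectation factorizes. Given $\mc F$, each $Y_U$ with $U\in\mc J_0$ has density $Z_U$ with respect to pure noise, so its factor is at most one. Any other position $\ell$ contributes
\[
\sum_yW(y|\tilde X_\ell)W(y|\tilde X'_\ell)/W_0(y)=1,
\]
because at least one of $\tilde X_\ell$ and $\tilde X'_\ell$ is $0$. Finally, choose a point $\ell_i$ in each of the output intervals and apply~\eqref{eq:hit}, noting that $\ell_{i+1}-\ell_i\ge g_i$. The union bound gives $\sum_{s'\in\mc A}\Pp(s')e^{-\eps|F'|}\le\Psi_0$, as required.

Summing over $\mc J_0$ gives $\E[\eps^rG]\le(1+\eps)^k$. Hence $\E\ln G\le\eps k+\E r\ln(1/\eps)$ by Jensen's inequality. We have $\E\ln(P_X(Y)/W_0(Y))=A-H_T$ and $\E|F'|=\mu k$. Using~\eqref{eq:theta}, we obtain
\[
A\le\E\sum_{U\in\mc J}\ln Z_U-\tfrac12\E\Gamma+\bigl(H_T-\tfrac12\E\ln\max_ig_i\bigr)+K_0\Theta.
\]
Since $1+L\le(2r+1)(\max_ig_i)\prod_{U\in\mc J}L_U$, Lemma~\ref{lem:walk}(b) bounds the term in parentheses by $K_0\Theta$. This proves~\eqref{eq:A}.

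For~\eqref{eq:B}, apply~\eqref{eq:dv} to the function
\[
y\mapsto\sum_{q\ge0}\frac{2^{-q-1}}{q+1}\sum_{i^*=0}^q\ \sum_{y=v^{(0)}y^{(1)}v^{(1)}\cdots y^{(q)}v^{(q)}}\
\prod_{i\ne i^*}\frac{\delta/2}{(1+|v^{(i)}|)^{1+\delta}}\prod_{i=1}^q\frac{Q(y^{(i)})}{W_0(y^{(i)})}.
\]
Given $|y|$, the length of $v^{(i^*)}$ is determined by the other lengths. Also $\sum_{g\ge1}g^{-1-\delta}\le2/\delta$. So the function has mean at most one under pure noise of any length. Keep only the term in which the $y^{(i)}$ are the strings $Y_U$, $U\in\mc J$, and $i^*$ indexes a largest gap. This gives~\eqref{eq:B}.
\end{proof}

If $\E e^{-\zeta}\le1$, then $\E\zeta^+\le\E\zeta+1$. Since $\E[1/Z_U|X]\le1$, \eqref{eq:identity} gives
\begin{equation}
\label{eq:plus}
\E[(\ln Z_U)^+\mid X]\le\mu\sum_{t\in U}D_{X_t}+1.
\end{equation}
As $A\ge0$, it follows from~\eqref{eq:A} that
\begin{equation}
\label{eq:Gamma}
\E\Gamma\le2(\mu D_{\max}+1)\bar k+K_0\Theta.
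\end{equation}
Put $\xi_U\defeq\ln Z_U-\frac12\ln(Q(Y_U)/W_0(Y_U))$. Combining $I\le A-\frac12B$ with Lemma~\ref{lem:main} and~\eqref{eq:Gamma} yields
\begin{equation}
\label{eq:master}
I\le\E\sum_{U\in\mc J}\xi_U+\frac{\E r}2\ln\frac1\delta+\delta(\mu D_{\max}+1)\bar k+K_0\Theta .
\end{equation}

\subsection{Blocks of One Length}

Constant inputs show that $\lambda_m\ge\frac\mu4\hat C(W)$ for all large $m$. Fix such an $m$. Cut the input into blocks of length $m$, the last possibly shorter, and let $\mc U$ consist of the blocks that are not all zero. Write $r_m$ for $r$, and take $\eps=\delta=1/m$. We show that
\begin{equation}
\label{eq:onescale}
I\le\lambda_m\bar c+K\bar k/m+K\,\E r_m\ln m+O_m(1),
\end{equation}
where $O_m(1)$ does not depend on $T$ or on the input law.

Let $p_0>0$ be a constant chosen below. Call a full block $U\in\mc U$ \emph{frequent} if $\Pp(U\in\mc J|X)\ge p_0$, and \emph{rare} otherwise. The expected number of frequent blocks is at most $\E r_m/p_0$. Define a law on $\mc X^m$ by giving $u$ a weight proportional to the expected number of frequent blocks with content $u$. (If there are none, use any law.) Let $I_*,B_*,\bar c_*$ be its quantities and $P_*$ its output law. Choose
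\[
Q(y)\defeq\frac12P_*(y)+\frac{W_0(y)}{2(1+|y|)(2+|y|)}.
\]

\emph{Frequent blocks.} By the Cauchy--Schwarz inequality,
\[
\E[e^{-\xi_U}|X]\le\sum_y\sqrt{P_{0^m}(y)Q(y)}\le1 .
\]
So replacing $\xi_U$ by $\xi_U^+$ raises its mean by at most one. Since $Q\ge P_*/2$, the average of the mean of $\xi_U$ over frequent blocks is at most
\[
I_*+B_*-\tfrac12(B_*-H_m)+1\le\lambda_m\bar c_*+2H_m+1.
\]
These blocks therefore contribute to $\E\sum_{\mc J}\xi_U$ at most $\lambda_m$ times their expected cost, plus $(2H_m+2)\E r_m/p_0$.

\emph{Rare blocks.} The second term of $Q$ gives
\begin{equation}
\label{eq:crude}
\xi_U\le(\ln Z_U)^++\ln(2+L_U)+1.
\end{equation}
Let $\kappa\defeq\max_{x,y}\ln(W_x(y)/W_0(y))$, and let $\tilde k_U$ be the number of copies of nonzero symbols of $U$. Given the true states, the likelihood ratio of $Y_U$ against pure noise is at most $e^{\kappa\tilde k_U}$. Hence $\E[Z_Ue^{-\kappa\tilde k_U}|X]\le1$. As $\sigma^2$ is finite, this implies
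\[
\E[((\ln Z_U)^+)^2\mid X]\le Kc(X_U)^2 .
\]
By the Cauchy--Schwarz inequality, a rare block satisfies
\[
\E[(\ln Z_U)^+1\{U\in\mc J\}\mid X]\le\sqrt{Kp_0}\,c(X_U)\le\lambda_mc(X_U),
\]
if $p_0$ is chosen so that $\sqrt{Kp_0}\le\frac\mu4\hat C(W)$. The other terms in~\eqref{eq:crude} are covered by~\eqref{eq:theta}.

The last, shorter block contributes $O_m(1)$, by~\eqref{eq:plus} and~\eqref{eq:crude}. Since $\Theta\le\bar k/m+3(\E r_m+1)\ln m$, the bound~\eqref{eq:onescale} follows from~\eqref{eq:master}.

\subsection{Choosing the Length}

The marked positions do not depend on $m$. We use this to find a length for which $\E r_m\ln m$ is small.

Take $\mc U$ to consist of singletons, and let $\eps=1$. Then $\E\Gamma\le K(\bar k+1)$ by~\eqref{eq:Gamma}. Let $\tau_1,\dots,\tau_{r-1}$ be the distances between consecutive marked input positions, and let $i^*$ index a largest $g_i$. Let $z_a$ be the number of zeros between the $a$th and the next nonzero input symbol, and let $z_a'$ be the output length of these zeros. Then
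\[
\ln\frac{\tau_i}{g_i}\le\frac{\tau_i}{g_i}\le\sum_a\frac{1+z_a}{1+z'_a},
\]
where $a$ runs over the zero runs inside the $i$th gap. By Lemma~\ref{lem:walk}(b),
\begin{equation}
\label{eq:taus}
\E\sum_{i\ne i^*}\ln(2\tau_i)\le K(\bar k+1).
\end{equation}

Split the marked positions into groups at the gaps $\tau_i\ge m$. A group of span $\tau$ meets at most $2+\tau/m$ blocks. Hence
\[
r_m\le4+2\sum_{i\ne i^*}\min\{1,\tau_i/m\}.
\]
For $m_\nu\defeq2^{2^\nu}$ and $\tau\ge1$, we have $\sum_{\nu\ge0}\min\{1,\tau/m_\nu\}\ln m_\nu\le K\ln(2\tau)$. So~\eqref{eq:taus} gives
\[
\sum_{\nu\le q}\E r_{m_\nu}\ln m_\nu\le K\bar k+O_q(1).
\]
Some $\nu\in[q/2,q]$ therefore has $\E r_{m_\nu}\ln m_\nu\le K\bar k/q+O_q(1)$. By~\eqref{eq:onescale} and Fano's inequality, for large $q$,
\begin{equation}
\label{eq:maxscale}
\hat C\le\max_{q/2\le\nu\le q}\lambda_{m_\nu}+K/q.
\end{equation}

Finally, let $m\le\sqrt n$, and consider a law on $\mc X^m$ for which the numerator in $\lambda_m$ is positive. By~\eqref{eq:identity}, it has
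\begin{equation}
\label{eq:costlow}
\bar c\ge H_1/(\mu\hat C(W)).
\end{equation}
Concatenate $j=\lfloor n/m\rfloor$ independent copies and pad with zeros to length $n$. Revealing the output lengths of the copies raises each of $I$ and $B$ by at most $jH_m$. The new input thus has mutual information at least $j(I-H_m)$ and output divergence at least $j(B-H_m)$. With~\eqref{eq:costlow}, this shows that $\lambda_n\ge\lambda_m-K\ln n/\sqrt n$ whenever $\lambda_m>0$. Apply~\eqref{eq:maxscale} with the largest $q$ such that $m_q\le\sqrt n$. This $q$ is of order $\ln\ln n$, which finishes the proof.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:strict}}
\label{sec:strict}

\subsection{The Upper Bounds}

Suppose that $X$ is constant on each $U\in\mc U$, and choose
\[
Q(y)\defeq\frac1{|\mc X|}\sum_x\frac{W_x(y)}{(1+|y|)(2+|y|)}.
\]
Then $\xi_U\le\frac12\ln Z_U+\frac12\ln|\mc X|+\ln(2+L_U)$. Take $\delta=1/(1+D_{\max})$. By~\eqref{eq:theta}, \eqref{eq:plus}, and~\eqref{eq:master} with singletons and $\eps=1$,
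\[
I\le\tfrac12\bar D+\tfrac12\E r\ln\bigl(|\mc X|(1+D_{\max})\bigr)+K_0(\bar k+1).
\]
A deleted symbol is not marked, so $\E r\le\alpha\bar k$. This proves~\eqref{eq:additive}.

For the strict upper bound we need to know that the output reveals something about the jitter.

\begin{lemma}
\label{lem:swap}
Suppose that for each input $x$ we are given $\omega(x)$ disjoint intervals, each with an involution of its positions. Suppose that permuting the states by this involution changes the DDC output of the interval with probability at least $\gamma$. Then $\Delta\ge\eta\gamma\,\E\omega(X)$, where $\eta>0$ depends only on $W$.
\end{lemma}

\begin{proof}
Let $\mc G$ reveal the states outside the intervals and, for each interval, the unordered pair formed by its state vector and the permuted vector. Since $\mc G$ is a function of $(X,s)$ that determines $L$, we have $\Delta\ge I(s;Y|X,\mc G)$. Given $X$ and $\mc G$, the DDC outputs of the intervals occupy known positions and are independent fair choices between two strings. When the two strings differ, one position at which they differ gives mutual information at least $\eta$, because the rows of $W$ are distinct.
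\end{proof}

Now let $\mc U$ consist of the maximal runs of equal nonzero symbols. There are at least $(|\mc U|-1)/2$ disjoint pairs of adjacent unequal input symbols. Exchanging the states of such a pair changes its DDC output whenever the states differ. As $\sigma>0$, Lemma~\ref{lem:swap} gives $\E|\mc U|\le K\Delta+1$.

Since $\ln|U|\le\ln(1/\eps)+\eps|U|$, we have $\Theta\le2\eps\bar k+2(\E|\mc U|+1)\ln(2/\eps)$. Use the same $Q$ in~\eqref{eq:master}, with $\eps=\delta$ a sufficiently small constant. The result is
\[
I\le\tfrac34\mu\hat C(W)\bar c+K\Delta+K.
\]
By~\eqref{eq:identity}, $\Delta\le\mu\hat C(W)\bar c-I$. Hence
\[
\hat C\le\frac{K+3/4}{K+1}\,\mu\hat C(W)<\mu\hat C(W).
\]

\subsection{The Lower Bound}

Let $R$ be any variable of finite entropy that, together with $L$, determines $\tilde X$. Then $\Delta\le H(R|X)$ and $I\ge I(X;R)-H(R|Y)$. By~\eqref{eq:identity},
\begin{equation}
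\label{eq:side}
2I+B=\bar D+I-\Delta\ge\bar D+H(R)-2H(R|X)-H(R|Y).
\end{equation}
We make the right side exceed $\bar D$ by spreading the lengths of the silences over many scales.

Fix an optimal symbol $x$. Let $\beta\defeq\sum_y\sqrt{W_0(y)W_x(y)}\in(0,1)$ and $\gamma\defeq\frac\mu4\ln(1/\beta)$. For a large integer $b$, let $N_1,\dots,N_j$ be i.i.d.\ with
\[
\Pp(N_i=t)=\frac1{t\Sigma},\qquad b\le t\le e^{\gamma b},
\]
so that $\Sigma\sim\gamma b$. The input is $0^{N_1}x^b\cdots0^{N_j}x^b$, padded with zeros to length $n=j(\lfloor e^{\gamma b}\rfloor+b)+b$. Let $R=(R_1,\dots,R_{2j})$ list the output lengths of the first $2j$ runs. By Lemma~\ref{lem:walk},
\begin{equation}
\label{eq:gain}
H(R)-2H(R|X)\ge j(\ln\Sigma-H_b-K)\ge j(\tfrac12\ln b-K).
\end{equation}

Next we bound $H(R_i|Y,R_1,\dots,R_{i-1})$. The output of the $i$th run occupies positions $a+1,\dots,a'$, where $a$ is known. The \emph{$h$-test at $\ell$} applies the maximum-likelihood rule to $Y_{\ell+1},\dots,Y_{\ell+h}$ to decide between the symbol of this run and that of the next. If its window lies within one of these two runs, it errs with probability at most $\beta^h$.

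Put $h_1\defeq\lfloor\mu b/2\rfloor$ and $h_2\defeq\lceil\ln^2b\rceil$. Let $\ell_1$ be the first $\ell\ge a$ at which the $h_1$-test chooses the next symbol. Let $\ell_2$ be the first $\ell\ge\ell_1$ at which the $h_2$-test does so. Then $a'-h_2<\ell_2\le a'$, provided that:
\begin{enumerate}
\item the next run has output length at least $h_1$;
\item the $h_1$-tests at $a'$ and at all $\ell\in[a,a'-h_1]$ are correct;
\item the $h_2$-tests at $a'$ and at all $\ell\in[\max\{a,a'-h_1\},a'-h_2]$ are correct.
\end{enumerate}
By Chebyshev's inequality and the union bound, these conditions fail with probability
\[
P_e\le K/b+(\mu e^{\gamma b}+2)\beta^{h_1}+(h_1+2)\beta^{h_2}\le K/b.
\]
A nonnegative integer variable of mean $z$ has entropy at most $1+\ln(1+z)$. Therefore
\[
H(R_i|Y,R_1,\dots,R_{i-1})\le\ln2+\ln h_2+P_e\bigl(1+\ln(1+\mu e^{\gamma b}/P_e)\bigr)\le2\ln\ln b+K.
\]
Fix $b$ large enough. Then~\eqref{eq:side} and~\eqref{eq:gain} give $2I+B\ge j\mu bD_x+j$. Since $H_n=O(\ln j)$, Theorem~\ref{thm:formula} with $j\to\infty$ yields
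\[
\hat C\ge\frac\mu2\hat C(W)+\frac1{2bc(x)},
\]
which finishes the proof.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:bsc} and Corollary~\ref{cor:range}}
\label{sec:bsc}

Here $\hat C(W)=D_1=(1-2p)\ln((1-p)/p)$.

\emph{Low noise:} As $p\to0$, we have $D_1=\ln(1/p)+o(1)$. So~\eqref{eq:additive} gives the upper bound.

For the lower bound, let $N_1,\dots,N_j$ be i.i.d.\ with $\Pp(N_i=t)=1/(t\Sigma)$ for $1\le t\le p^{-1/2}$. Then $\Sigma\ge\frac12\ln(1/p)$. Send $0^{N_1}1\cdots0^{N_j}1$, padded to length $n=j(\lfloor p^{-1/2}\rfloor+1)$. Let $v$ list the states of the $j$ ones. Let $R$ consist of $v$ and, for each surviving one, the number of zeros in $\tilde X$ since the previous surviving one (or since the start).

The pair $(v,\tilde X)$ determines $R$. With $h_{\mathrm b}$ denoting binary entropy, it follows that
\[
H(R|Y)\le jH_1+\mu n\,h_{\mathrm b}(p)\le K_0j.
\]
Given $v$, the zero counts are independent. Each has the form $S_N$, where $N$ is a sum of some number $a\ge1$ of the $N_i$. These numbers $a$ add up to at most $j$, and on average there are $\alpha j$ of them. Lemma~\ref{lem:walk}(c) gives
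\[
H(R)-2H(R|X)=H(R|v)-2H(R|X,v)-jH_1\ge j(\alpha\ln\Sigma-K_0).
\]
By~\eqref{eq:side} and Theorem~\ref{thm:formula} with $j\to\infty$, we obtain $\hat C\ge\frac\mu2D_1+\frac\alpha2\ln\Sigma-K_0$, as claimed.

\emph{High noise:} Write $p=\frac12-\theta$, so that $D_1\sim8\theta^2$ as $\theta\to0$. We use long pulses, as in the Gaussian scheme of~\cite{hng}. Fix $\eps\in(0,1/4)$ and $a>0$, and put
\[
b\defeq\lceil a/(8\mu\theta^2)\rceil,\qquad M\defeq\lfloor e^{(1-4\eps)a}\rfloor,\qquad j\defeq\lceil\ln^2b\rceil.
\]
The input consists of $j$ independent frames of $M$ slots of length $b$. In each frame, one uniformly chosen slot is filled with ones and the others with zeros. The total length is $n=jMb$.

By Kolmogorov's maximal inequality, $\max_{t\le n}|S_t-\mu t|\le\eps\mu b/4$ with probability $1-o(1)$. On this event, each slot fills a predetermined window of $\lceil(1-\eps)\mu b\rceil$ output positions. Declare a slot occupied if the fraction of ones in its window exceeds $\frac12+(1-2\eps)\theta$. By Hoeffding's inequality, a frame is decoded wrongly with probability
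\[
P_e\le Me^{-(1-\eps)^3a}+e^{-\eps^2(1-\eps)a}+o(1).
\]
Fano's inequality gives $I\ge j((1-P_e)\ln M-\ln2)$. Also $H_n=o(j)$ and $\mu D_1\bar c\sim ja$. Apply~\eqref{eq:simple}, and let $\theta\to0$, then $a\to\infty$, then $\eps\to0$. This shows that $\hat C/(\mu D_1)\to1$.

\emph{The corollary:} By Theorem~\ref{thm:strict} and the two limits, it suffices to show that $\hat C$ is continuous in $p\in(0,1/2)$. The constants in Section~\ref{sec:upper} depend on $W$ only through an upper bound on $\kappa$ and a positive lower bound on $\hat C(W)$. Hence $\lambda_n\to\hat C$ uniformly on compact sets of $p$. For fixed $n$, the quantities $I$ and $B$ are jointly continuous in $p$ and the input law, since their values given $L=\ell$ are continuous and at most $\kappa\ell$. For large $n$, the supremum in $\lambda_n$ may be restricted by~\eqref{eq:costlow} to a compact set of laws on which $\bar c>0$. So $\lambda_n$ is continuous, and so is $\hat C$.\hfill\IEEEQED

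\section{Proof of Theorem~\ref{thm:deletion}}
\label{sec:deletion}

In this section $d\le1/2$, and the constants $K$ and $\eta$ do not depend on $d$.

\subsection{Achievability}

For an input made of zeros and optimal symbols, \eqref{eq:identity} reads
\begin{equation}
\label{eq:loss}
I=(1-d)\hat C(W)\bar c-B-\Delta.
\end{equation}
If $W_0$ is a mixture of optimal rows, use i.i.d.\ symbols with the mixing law. Then $B=0$ and $\Delta\le Th_{\mathrm b}(d)$. By~\eqref{eq:simple}, the loss is $O(d\ln(1/d))$.

In general, we need an input that is spread out enough to keep $B$ small, yet clustered enough that the exact places of most deletions do not matter. Let $n=3^h$ satisfy $1/(3d)<n\le1/d$. Split $\{1,\dots,n\}$ into thirds and discard one of them uniformly at random. Repeat independently in each remaining part, for $h$ rounds. This leaves a set $\mc C$ of $2^h$ points. Fix an optimal symbol $x$ and put
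\[
\chi^2\defeq\sum_y\frac{W_x(y)^2}{W_0(y)}-1,\qquad\theta\defeq\min\{1,1/\chi\},\qquad\rho\defeq\theta(3/4)^{h/2}.
\]
Each point of $\mc C$ independently carries $x$ with probability $\rho$, and all other symbols are zero. The expected cost of this block is $\theta\sqrt n\,c(x)$. Send $j$ independent blocks.

Given the input and the sets $\mc C$, the string $\tilde X$ is determined by the numbers of deletions in the discarded intervals and at the remaining points. For an interval of length $3^{h-i}$, $i\ge1$, this number has mean at most $3^{-i}$ and hence entropy at most $Ki3^{-i}$. Therefore
\[
\Delta\le H(\tilde X|X)\le jK\sum_{i\ge1}i(2/3)^i\le Kj.
\]

Deletions commute with the DMC. By data processing, $B$ is at most its value without deletions. Bounding that divergence by the logarithm of the second moment of the likelihood ratio gives
\[
B\le j\ln\E(1+\chi^2\rho^2)^{|\mc C\cap\mc C'|},
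\]
where $\mc C'$ is an independent copy of $\mc C$. The size $|\mc C\cap\mc C'|$ is the $h$th generation of a branching process with one child with probability $2/3$ and two children with probability $1/3$. The expectation thus equals $1+v_h$, where
\[
v_0=\chi^2\rho^2,\qquad v_{i+1}=\tfrac43v_i(1+v_i/4).
\]
The recursion implies $1/v_{i+1}+\frac34\ge\frac34(1/v_i+\frac34)$. Hence $1/v_h\ge(3/4)^h/v_0-\frac34\ge\frac14$, and $B\le j\ln5$. By~\eqref{eq:loss} and~\eqref{eq:simple} with $j\to\infty$, we obtain $\hat C\ge\hat C(W)-K\sqrt d$.

\subsection{Converse}

Fix $T$ and an input law, and let $s'$, $F$, and $F'$ be as in Section~\ref{sec:upper}. We show that if $\Delta$ is small, then most of $F$ lies in a small set with a short description. This forces $B$ to be large.

\emph{Step 1: The two samples nearly agree.} Let $u\defeq|F\triangle F'|$. By Pinsker's inequality, an input law $q$ on $\mc X$ has mutual information at least $\eta(1-\sum_xq(x)^2)$ across $W$. Given $X$ and $L$, the chain rule expresses $I(\tilde X;Y)$ as $\sum_\ell I(\tilde X_\ell;Y_\ell|Y_1,\dots,Y_{\ell-1})$. The function $1-\sum_xq(x)^2$ is concave, so conditioning on all of $Y$ only lowers its mean. After that conditioning, it is the probability that $\tilde X_\ell\ne\tilde X'_\ell$. Hence
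\begin{equation}
\label{eq:u}
\E u\le K\Delta.
\end{equation}

\emph{Step 2: Few blocks are occupied.} Let $n\defeq\lceil1/d\rceil$, and cut $X$ into blocks after every $n$th zero. Call a block \emph{occupied} if it contains a nonzero symbol, and let $m$ be the number of such blocks. There are at least $(m-3)/3$ disjoint triples of consecutive blocks in which the middle block is occupied and each outer block has $n$ zeros.

In such a triple, exchange the states of the zeros of the two outer blocks. This changes the DDC output if a nonzero symbol of the middle block survives and the outer blocks lose different numbers of zeros. That event has probability bounded away from zero, because $1\le nd\le3/2$. By Lemma~\ref{lem:swap},
\begin{equation}
\label{eq:m}
\E m\le K(\Delta+1).
\end{equation}

\emph{Step 3: The gaps are short.} In each block whose output under $s$ meets $F\cap F'$, take the first such output position. Call these positions $\ell_1<\dots<\ell_r$, so that $r\le m$. Put $\ell_0=0$, $\ell_{r+1}=L+1$, and $g_i=\ell_{i+1}-\ell_i$. Let $t_i$ and $t_i'$ be the input positions that produce $\ell_i$ under $s$ and $s'$. Let $\Lambda$ be the list of the pairs $(t_i,t'_i)$.

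Given $(X,s)$, the list $\Lambda$ can be described as follows.
\begin{enumerate}
\item Use $m$ bits to name the $r$ blocks.
\item For each of them, give in unary the number of points of $F$ in its output that precede $\ell_i$. These points lie outside $F'$, so the numbers add up to at most $u$.
\item Let $o_i$ be the rank of $t_i'$ minus the rank of $t_i$ among the nonzero input positions, with $o_0=0$. Give each $o_i-o_{i-1}$ in signed unary. Their absolute values add up to at most $u$ plus the numbers of nonzero symbols deleted under $s$ and under $s'$.
\end{enumerate}
Put $\Omega\defeq\Delta+d\bar k+1$. By~\eqref{eq:u} and~\eqref{eq:m}, we have $H(\Lambda|X,s)\le K\Omega$.

Given $(X,s,\Lambda)$, the sequence $s'$ must send each $t_i'$ to $\ell_i$ and have total length $L$. This prescribes the values of $r+1$ independent binomial variables, the $i$th of which has at least $g_i-1$ trials. The prior probability of that event is at most $\prod_{i=0}^rK(1+dg_i)^{-1/2}$. A law supported on an event of prior probability $p$ has divergence at least $\ln(1/p)$ from the prior. Together with data processing, this gives
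\[
\frac12\E\sum_{i=0}^r\ln(1+dg_i)-K\Omega\le I(s,\Lambda;s'|X)\le I(s;Y|X)+K\Omega=H_T+\Delta+K\Omega .
\]
The largest gap $g_{i^*}$ cancels $H_T$. Indeed, $H_T\le\frac12\ln(1+dT)+K$, while
\[
1+dL\le(r+1)(1+dg_{i^*}),\qquad\E\frac{1+dT}{1+dL}\le\E\frac{1+T}{1+L}\le2.
\]
It follows that
\begin{equation}
\label{eq:gaps}
\E\sum_{i\ne i^*}\ln(1+dg_i)\le K\Omega.
\end{equation}

\emph{Step 4: The output differs from noise.} Put $a_i\defeq\lfloor\ell_i/n\rfloor$. For $1\le i\le r$, put $b_i\defeq2+\lceil k_i/n\rceil$, where $k_i$ is the number of nonzero symbols in the block of $t_i$. The set of output positions
\[
\mc V\defeq\{1,\dots,L\}\cap\bigcup_{i=1}^r[a_in,(a_i+b_i)n)
\]
contains $F\cap F'$, and $\E\sum_ib_i\le3\E m+d\bar k$. Given $L$, describe $\mc V$ by giving $r$, $i^*$, and the $b_i$ in unary, followed by the differences $a_{i+1}-a_i\le1+dg_i$ for $i\ne i^*$. A nonnegative integer $a$ can be described with $2\ln(2+a)$ nats. By~\eqref{eq:m} and~\eqref{eq:gaps},
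\begin{equation}
\label{eq:V}
H(\mc V|L)+d\,\E|\mc V|\le K\Omega.
\end{equation}

By the hypothesis on $W_0$, there is a function $f$ on $\mc Y$ such that $\phi(x)\defeq\sum_yW_x(y)f(y)$ vanishes at $0$ and is at least one at every optimal symbol. By Hoeffding's lemma, for a suitable $K$, the function
\[
y\mapsto\sum_{V}\Pp(\mc V=V\mid L=|y|)\exp\Bigl(\sqrt d\sum_{\ell\in V}f(y_\ell)-Kd|V|\Bigr)
\]
has mean at most one under pure noise. Keep the term $V=\mc V$ in~\eqref{eq:dv} to get
\[
B\ge\sqrt d\,\E\sum_{\ell\in\mc V}f(Y_\ell)-Kd\,\E|\mc V|-H(\mc V|L).
\]
With $\phi(\tilde X_\ell)-f(Y_\ell)$ in place of $f(y_\ell)$, the same sum has mean at most one given $\tilde X$. So Jensen's inequality gives
\[
0\ge\sqrt d\,\E\sum_{\ell\in\mc V}\bigl(\phi(\tilde X_\ell)-f(Y_\ell)\bigr)-Kd\,\E|\mc V|-H(\mc V|L).
\]
Adding the two bounds and using~\eqref{eq:V},
\begin{equation}
\label{eq:final}
\sqrt d\,\E\sum_{\ell\in\mc V}\phi(\tilde X_\ell)\le B+K\Omega.
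\end{equation}

By~\eqref{eq:identity}, the total loss is
\[
\Xi\defeq(1-d)\hat C(W)\bar c-I=B+\Delta+(1-d)\,\E\sum_t\bigl(\hat C(W)c(X_t)-D_{X_t}\bigr).
\]
Thus $B,\Delta\le\Xi$, and the expected number of nonzero symbols that are not optimal is at most $K\Xi$. Also $\E|F\cap F'|\ge\bar k/2-K\Delta$ by~\eqref{eq:u}. Hence~\eqref{eq:final} implies
\[
\sqrt d\,(\bar k/2-K\Xi)\le K(\Xi+d\bar k+1).
\]
For small $d$, this gives $\Xi\ge\eta\sqrt d\,\bar c-K$. By Fano's inequality, $\hat C\le\hat C(W)-\eta\sqrt d$.\hfill\IEEEQED

\appendices
\section{Estimates for the Random Walk $S_t$}

\begin{lemma}
\label{lem:walk}
The following bounds hold for all integers $t,\ell\ge0$.
\begin{enumerate}
\item[(a)] $\Pp(S_t=\ell)\le K_0/\sqrt{1+\ell}$.
\item[(b)] $\E\frac{1+t}{1+S_t}\le K_0$, \ $\E\ln(1+S_t)\ge\ln(1+t)-K_0$, \ and \ $H_t\le\frac12\ln(1+t)+K_0$.
\item[(c)] Let $N$ be independent of the states and a sum of $a$ independent bounded positive integer variables. Suppose that each summand takes each value $t$ with probability at most $1/(t\Sigma)$. Then
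\[
H(S_N)\ge\E\ln N+\ln\Sigma-2\ln a-K_0,\qquad H(S_N|N)\le\tfrac12\E\ln N+K_0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A sum of $t\ge1$ nondegenerate i.i.d.\ variables satisfies $\max_\ell\Pp(S_t=\ell)\le K_0/\sqrt t$, by the Kolmogorov--Rogozin inequality~\cite[Chapter~III]{petrov}. This covers $\ell\le2\mu t$. For $\ell>2\mu t$, Chebyshev's inequality gives the bound $4t\sigma^2/\ell^2\le2\sigma^2/(\mu\ell)$. The case $t=0$ is trivial.

(b) The first bound follows from $\Pp(S_t<\mu t/2)\le4\sigma^2/(\mu^2t)$. The second follows from the first by Jensen's inequality. The third holds because an integer variable of variance $v$ has entropy at most $\frac12\ln(2\pi e(v+\frac1{12}))$.

(c) By symmetry of the steps,
\[
\ell\,\Pp(S_t=\ell)=t\sum_ii\,\Pp(s_1=i)\Pp(S_{t-1}=\ell-i).
\]
The walk visits any point at most $1/\alpha$ times on average. Hence $\sum_{t\ge1}\Pp(S_t=\ell)/t$ is at most $\mu/(\alpha\ell)$ for $\ell\ge1$, and at most $1/\alpha$ for $\ell=0$. For $a=1$ this gives $\Pp(S_N=\ell)\le K_0/((1+\ell)\Sigma)$.

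In general, $S_N$ is a sum of $a$ independent variables of this kind, and if $S_N=\ell$ then one of them is at least $\ell/a$. Therefore
\[
\Pp(S_N=\ell)\le\frac{K_0a^2}{(1+\ell)\Sigma}.
\]
Both claims now follow from (b).
\end{proof}

\end{document}
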